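\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ind}{\mathrm{ind}}
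\newcommand{\vg}{\mathrm{vg}}
\DeclareMathOperator{\mdc}{mdc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Compact families of indecomposable abelian varieties]
{On compact families of indecomposable\\ abelian varieties of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian varieties, moduli space, compact subvarieties,
Hilbert modular varieties}
\subjclass{14K10, 14G35, 11R80}

\begin{abstract}
For $g\leq 15$, the largest compact subvarieties of the moduli space of
complex principally polarized abelian $g$-folds have dimension $g-1$.
If products are removed from the moduli space, the maximum is either $g-2$
or $g-1$. We decide between the two values for all $g\leq 7$: the maximum is
$g-2$ for $g=2,3,4,5,7$, and it is $g-1$ for $g=6$.
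The upper bound comes from the positivity of a Chern class of the Hodge
bundle. The family in dimension six lies in a Hilbert modular variety.
The same construction gives, whenever $g$ is divisible by $6$, $8$, $9$ or
$10$, a compact $(g-1)$-dimensional family whose members have no principally
polarized factor of dimension $1$, $2$ or $3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Compact subvarieties of $\A_g^{\ind}$}

Let $\A_g$ be the moduli space of complex principally polarized abelian
varieties of dimension $g$. For $0<k<g$, let $P_{k,g}\subset\A_g$ be the image
of the product map $\A_k\times\A_{g-k}\to\A_g$. It is a closed subvariety of
codimension $k(g-k)$. The complement $\A_g^{\ind}$ of all the $P_{k,g}$
parametrizes the \emph{indecomposable} abelian varieties.

For a variety $V$, write $\mdc(V)$ for the maximal dimension of an irreducible
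compact subvariety of $V$, and $\mdc_{\vg}(V)$ for the maximal dimension of one
that passes through a very general point. Grushevsky, Mondello, Salvati Manni
and Tsimerman \cite{GMST} computed both numbers for $\A_g$. In particular,
$\mdc(\A_g)=g-1$ for $g\leq 15$. In their introduction they pose the next problem.

\begin{question}[\cite{GMST}]\label{q:main}
What are $\mdc(\A_g^{\ind})$ and $\mdc_{\vg}(\A_g^{\ind})$?
\end{question}

The complement of $\A_g^{\ind}$ in the Satake compactification $\A_g^*$ has
codimension $g-1$. So it is missed by a general complete intersection of
dimension $g-2$ through any given point of $\A_g^{\ind}$, and
\begin{equation}\label{eq:bounds}
g-2\leq\mdc_{\vg}(\A_g^{\ind})\leq\mdc(\A_g^{\ind})\leq g-1
\qquad\text{for }2\leq g\leq 15 .
\end{equation}
Our main result computes $\mdc(\A_g^{\ind})$ up to $g=7$. Both of the values
allowed by \eqref{eq:bounds} occur.

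\begin{maintheorem}\label{mthm:main}
The maximal dimension of a compact subvariety of $\A_g^{\ind}$ is
\[
\mdc(\A_g^{\ind})=
\begin{cases}
g-2 & \text{if } g=2,3,4,5,7,\\
g-1 & \text{if } g=6 .
\end{cases}
\]
Moreover, $\mdc_{\vg}(\A_g^{\ind})=g-2$ for $g=2,3,4,5,7$.
\end{maintheorem}

\begin{remark}
This is a partial answer to Question \ref{q:main}. We do not determine
$\mdc_{\vg}(\A_6^{\ind})$, nor either invariant for $g\geq 8$. What we can prove
for larger $g$ is Theorem \ref{mthm:avoid} below.
\end{remark}

\subsection{Earlier work}

\subsubsection{Dimensions two and three}
For $g=2,3$ the Torelli map identifies $\A_g^{\ind}$ with the moduli space of
curves $\M_g$, and Theorem \ref{mthm:main} follows from the bound
$\mdc(\M_g)\leq g-2$ of Diaz \cite{Diaz}. To our knowledge,
$\mdc(\A_g^{\ind})$ had not been determined for any $4\leq g\leq 15$.

The case $g=4$ also bears on curves. The closure of the Jacobian locus is an
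ample divisor in $\A_4^*$, so a compact threefold in $\A_4^{\ind}$ would contain
a compact surface of Jacobians of smooth curves. By Theorem \ref{mthm:main},
a compact surface in $\M_4$ cannot be found in this way.

\subsubsection{The class of the product locus}
Let $\lambda_i$ be the Chern classes of the Hodge bundle $\EE$.
Canning, Oprea and Pandharipande \cite{COP} showed that if the class of
$P_{1,g}$ is a polynomial in the $\lambda_i$, then it is a multiple of
$\lambda_{g-1}$. They also showed that it is such a polynomial for $g\leq 5$,
and that it is not one in the Chow ring of $\A_6$. The class of $P_{1,g}$ is
related to modular forms of weight $2g$ in the work of Greer and Lian \cite{GL}
and of Iribar L\'opez \cite{IL}.

\subsubsection{Elements of trace one}
Let $K$ be a totally real field of degree $g$. Siegel's formula for
$\zeta_K(-1)$ in \cite{Siegel69} implies that the codifferent of $K$ has a
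totally positive element of trace $1$ if $g=2,3,4,5,7$. These are the $g\geq 2$
for which $\SL_2(\ZZ)$ has no cusp form of weight $2g$. It is known from the
theory of universal quadratic forms that certain real cyclotomic fields, such as
$\QQ(\cos(2\pi/21))$, have no such element; see Yatsyna \cite{Yatsyna} and
Kala--Yatsyna \cite{KY}.

\subsection{Outline of the proof}

Theorem \ref{mthm:main} combines an obstruction with a construction.

\subsubsection{The obstruction}
In Section \ref{sec:obstruction} we prove the following.

\begin{maintheorem}\label{mthm:meet}
If $g=2,3,4,5$ or $7$, then every compact subvariety of $\A_g$ of dimension
$g-1$ meets $P_{1,g}$.
\end{maintheorem}

For these $g$, the cohomology class of $P_{1,g}$ is a nonzero multiple of
$\lambda_{g-1}$. This class is semipositive, and we must show that its degree is
not zero on any compact subvariety of dimension $g-1$, Hodge-generic or not.
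We use the curvature of $\EE$, as Keel and Sadun do in \cite{KS}. We then apply
the Ax--Schanuel theorem, in the manner of \cite{ACZ} and \cite{GMST}.

\subsubsection{The construction}
Sections \ref{sec:hilbert} and \ref{sec:fields} are devoted to the next statement.

\begin{maintheorem}\label{mthm:avoid}
If $g$ is divisible by $6$, $8$, $9$ or $10$, then $\A_g$ contains a compact
subvariety of dimension $g-1$ that is disjoint from
$P_{1,g}\cup P_{2,g}\cup P_{3,g}$.
\end{maintheorem}

The subvariety is a hyperplane section of the Hilbert modular variety of a field
$K$ whose codifferent has no totally positive element of trace $1$. A factor of
dimension $1$ or $2$ would produce such an element. So would a factor of
dimension $3$ that persists in a family; this is the main step, and it depends on
the classification of unimodular lattices of rank $12$. In degrees $6$ and $10$
the field $K$ is real cyclotomic. In degrees $8$ and $9$ it is a class field of
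small discriminant.

A decomposable abelian sixfold has a factor of dimension at most $3$. Hence
Theorem \ref{mthm:main} follows from Theorems \ref{mthm:meet} and
\ref{mthm:avoid} together with \eqref{eq:bounds}. The two theorems also show that,
for $2\leq g\leq 10$, the locus $P_{1,g}$ meets all compact subvarieties of
complementary dimension exactly when there is no cusp form of weight $2g$.

The results that we quote are stated in Appendix \ref{sec:quoted}.

\section{Compact subvarieties that must contain a product}\label{sec:obstruction}

Throughout this section $g\in\{2,3,4,5,7\}$. We first identify the class of
$P_{1,g}$, and then we show that it has nonzero degree on every compact
subvariety of dimension $g-1$. Cohomology has rational coefficients. Local
arguments take place on a finite level cover of $\A_g$, which is smooth and
carries a universal family.

\subsection{The class of $P_{1,g}$}

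The next proposition is not new in substance. It combines Ta\"ibi's computation
(Theorem \ref{thm:taibi}) with an argument from \cite{COP}.

\begin{proposition}[Class of the product locus]\label{prop:class}
In $H^{2g-2}(\A_g)$ we have $[P_{1,g}]=c\,\lambda_{g-1}$ with $c\neq 0$.
\end{proposition}

\begin{proof}
The class of an algebraic cycle extends to a smooth compactification that
dominates $\A_g^*$. By the decomposition theorem it therefore lies in the image of
$IH^*(\A_g^*)\to H^*(\A_g)$. By Theorems \ref{thm:taibi} and \ref{thm:taut},
\[
[P_{1,g}]=c\,\lambda_{g-1}+\beta ,
\]
where $\beta$ is a linear combination of squarefree monomials in
$\lambda_1,\dots,\lambda_{g-2}$.

On $\A_1\times\A_{g-1}$ the Hodge bundle is the sum of two bundles, of ranks $1$
and $g-1$, whose top Chern classes vanish. Hence $\lambda_{g-1}$ pulls back to
zero there, and $\lambda_{g-1}[P_{1,g}]=0$. As $\lambda_{g-1}^2=0$, we obtain
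$\lambda_{g-1}\beta=0$. The squarefree monomials in
$\lambda_1,\dots,\lambda_{g-1}$ are linearly independent, so $\beta=0$.

A general complete intersection of dimension $g-1$ in $\A_g^*$ misses the
boundary, which has codimension $g$. It meets $P_{1,g}$ in a nonempty finite set.
So $[P_{1,g}]\neq0$, and $c\neq 0$.
\end{proof}

\subsection{The degree of $\lambda_{g-1}$}

A tangent vector $\xi$ to $\A_g$ at $z$ is a symmetric linear map
$\xi:\EE_z\to\EE_z^*$. For a subspace $T$ of the tangent space and for
$v\in\EE_z$, put $Tv=\{\xi v\mid \xi\in T\}$.

\begin{lemma}[Curvature criterion]\label{lemma:curvature}
Let $Z\subset\A_g$ be irreducible and compact, of dimension $d$. If
$\dim(T_zZ)v=d$ for some smooth point $z\in Z$ and some $v\in\EE_z$, then
$\int_Z\lambda_d>0$.
\end{lemma}

\begin{proof}
Let $Q\to Z$ be the bundle of lines in $\EE^*$, and let $h$ be the Chern form of
$\OO_Q(1)$ for the Hodge metric. Since $c(\EE^*)^{-1}=c(\EE)$, we have
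\[
\int_Z\lambda_d=\int_Q h^{\,g-1+d}.
\]
Identify $\EE_z$ with $H^{1,0}$ and $\EE_z^*$ with $H^{0,1}$, and let
$v\in\EE_z$ be a unit vector. By Griffiths' curvature formula, the form $h$ at
$(z,[\bar v])$ is the direct sum of the Fubini--Study form of the fibre and of a
positive multiple of the form $\xi\mapsto\|\xi v\|^2$ on $T_zZ$. So $h$ is
semipositive everywhere, and the hypothesis makes it positive at one point.
\end{proof}

Let $S=\Gamma\backslash D$ be a connected Shimura variety, with generic
Mumford--Tate group $G$, whose image is a special subvariety of $\A_g$. Define
\[
r(D):=\max_{v\in\EE_x}\dim (T_xD)v .
\]
This does not depend on $x\in D$, because $D$ is homogeneous.

\begin{lemma}[Non-degeneracy]\label{lemma:nondegenerate}
Suppose that $G^{\mathrm{ad}}$ is $\QQ$-simple. Let $Z\subset S$ be an irreducible
compact Hodge-generic subvariety of dimension $d\leq r(D)$. Then
$\int_Z\lambda_d>0$.
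\end{lemma}

\begin{proof}
Choose a smooth Hodge-generic point of $Z$ and a point $x\in D$ above it. Let
$\widetilde Z\subset D$ be a small lift of $Z$ through $x$. Over $D$, the bundle
$\EE$ is a subbundle of a constant vector space $H$, so there is a holomorphic map
\[
\Phi:\EE|_{\widetilde Z}\longrightarrow H,\qquad (y,v)\longmapsto v .
\]
The kernel of $d\Phi$ at $(y,v)$ is isomorphic to
$\{\xi\in T_y\widetilde Z\mid \xi v=0\}$.

Assume that the conclusion fails. By Lemma \ref{lemma:curvature}, $d\Phi$ is
nowhere injective. So the fibres of $\Phi$ have positive dimension at a general
point, and hence at every point by semicontinuity.

Pick $v\in\EE_x$ with $\dim(T_xD)v=r(D)$, and let $\Sigma_v$ be the algebraic
subset of the compact dual $\check D$ defined by the condition $v\in\EE_y$. Its
Zariski tangent space at $x$ lies in the kernel of $\xi\mapsto\xi v$. So every
component of $\Sigma_v$ through $x$ has codimension at least $r(D)\geq d$.
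On the other hand, $\Sigma_v\cap\widetilde Z\cong\Phi^{-1}(v)$ has positive
dimension at $x$. Thus some component $\Sigma$ of $\Sigma_v$ meets
$\widetilde Z$ in positive dimension at $x$, although
$\dim\Sigma+\dim Z-\dim S\leq 0$.

Theorem \ref{thm:AS} now gives a proper weakly special subvariety of $S$, of
positive dimension, through a Hodge-generic point. This is impossible, because
$G^{\mathrm{ad}}$ is $\QQ$-simple.
\end{proof}

\begin{proposition}[Positivity]\label{prop:positive}
If $Z\subset\A_g$ is irreducible and compact, of dimension $g-1$, then
$\int_Z\lambda_{g-1}>0$.
\end{proposition}

\begin{proof}
For $g=2$ this is the ampleness of $\lambda_1$. Let $g\geq 3$, and let $A$ be a
very general member of $Z$.

We claim that $A$ is simple. The non-simple abelian varieties form a countable
union of Hecke translates of the loci $P_{k,g}$. If $Z$ lay in one of these, then
a finite cover of $Z$ would map with finite fibres to $\A_k\times\A_{g-k}$.
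Theorem \ref{thm:GMST}, applied to the two projections, would give
$\dim Z\leq(k-1)+(g-k-1)=g-2$. This proves the claim.

Let $(G,D)$ define the smallest special subvariety containing $Z$. Then
$\dim D\geq g-1\geq 2$. By Theorem \ref{thm:hodgegroup}, the group
$G^{\mathrm{ad}}$ and the domain $D$ are those cut out by the polarization and by
$\End^0(A)=\End(A)\otimes\QQ$. Albert's classification and the inequality
$\dim D\geq g-1$ leave three cases. In each of them $G^{\mathrm{ad}}$ is
$\QQ$-simple.
\begin{itemize}
\item[(a)] $\End^0(A)$ is a totally real field of degree $m$. Then $D$ is a
product of $m$ Siegel spaces, and $T_xD$ consists of the symmetric block diagonal
matrices with $m$ blocks of size $g/m$. So $r(D)=g$.
\item[(b)] $\End^0(A)$ is an imaginary quadratic field acting with signature
$(p,q)$, where $p,q>0$. Then $T_xD$ is the space of $p\times q$ matrices $M$,
which act by $(v,w)\mapsto(Mw,M^tv)$. So $r(D)=p+q-1=g-1$.
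\item[(c)] $g=4$ and $\End^0(A)$ is an indefinite quaternion algebra over $\QQ$.
Then $T_xD$ is the space of symmetric $2\times2$ matrices $M$, which act by
$(v,w)\mapsto(Mv,Mw)$. So $r(D)=3$.
\end{itemize}
(For $g=3,5,7$ the only other type is a CM field of degree $2g$, where $D$ is a
point. For $g=4$ all other types have $\dim D\leq2$.) In every case
$r(D)\geq g-1$, and Lemma \ref{lemma:nondegenerate} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:meet}]
We may assume that the subvariety $Z$ is irreducible. If it were disjoint from
$P_{1,g}$, then $[P_{1,g}]$ would restrict to zero on $Z$. This contradicts
Propositions \ref{prop:class} and \ref{prop:positive}.
\end{proof}

\section{Products on Hilbert modular varieties}\label{sec:hilbert}

In this section we reduce Theorem \ref{mthm:avoid} to the existence of certain
number fields. We treat factors of dimension $1$ and $2$ first, and then factors
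of dimension $3$.

\subsection{States}

Let $K$ be a totally real field of degree $g$, with ring of integers $\OO_K$,
different $\fd_K$ and discriminant $d_K$.

\begin{definition}
A \emph{state} of $K$ is an additive map $\varphi:\OO_K\to\ZZ$ such that
$\varphi(1)=1$ and $\varphi(\alpha^2)\geq0$ for all $\alpha\in\OO_K$.
\end{definition}

An additive map $\OO_K\to\ZZ$ has the form $\alpha\mapsto\Tr(\nu\alpha)$ for a
unique $\nu\in\fd_K^{-1}$. As $K$ is dense in $K\otimes\RR$, the map is
non-negative on squares exactly when $\nu$ is zero or totally positive. So we
also regard a state as a totally positive element $\nu\in\fd_K^{-1}$ of trace $1$.

Let $V=K^2$, with the alternating form
\[
E\big((a,b),(a',b')\big)=\Tr(ab'-a'b).
\]
The lattice $V_\ZZ=\OO_K\oplus\fd_K^{-1}$ is self-dual for $E$. Let $\HH$ be the
upper half plane. The points $\tau\in\HH^g$ correspond to the $K$-linear complex
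structures $J_\tau$ on $V_\RR$ for which $E(x,J_\tau x)$ is positive definite.
Each of them makes $A_\tau=V_\RR/V_\ZZ$ an abelian variety, with a principal
polarization $\Theta$ and an action of $\OO_K$. This embeds $\HH^g$ in Siegel
space, and gives a morphism with discrete fibres
\[
j:X_K=\SL(\OO_K\oplus\fd_K^{-1})\backslash\HH^g\longrightarrow\A_g .
\]
The Baily--Borel compactification of the Hilbert modular variety $X_K$ is
projective, and it adds only finitely many points.

\subsection{Factors of dimension one and two}

\begin{proposition}[Small factors give states]\label{prop:small}
If some $A_\tau$ has a principally polarized factor $B$ of dimension $1$ or $2$,
then $K$ has a state.
\end{proposition}

\begin{proof}
For $\alpha\in\OO_K$, the alternating form $E(\alpha x,y)$ defines a class in
$\NS(A_\tau)$. Let $D_\alpha\in\NS(B)$ be its restriction. The map
$\alpha\mapsto D_\alpha$ is additive, and $D_1$ is the principal polarization of
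$B$. The class $D_{\alpha^2}=(\alpha^*\Theta)|_B$ is nef. If $\dim B=1$, then
$\alpha\mapsto\deg D_\alpha$ is a state.

Let $\dim B=2$. Then $\NS(B)$ is an even lattice of signature $(1,\rho-1)$ with
$\rho\leq4$, and $D_1^2=2$. By Theorem \ref{thm:lattices}(a), it embeds in the even
unimodular lattice of signature $(1,9)$. There the orthogonal complement of $D_1$
is even and negative definite, of rank $9$ and determinant $\pm2$. By Theorem
\ref{thm:lattices}(b), it contains $E_8(-1)$. So $D_1$ lies in the orthogonal
complement of this $E_8(-1)$, which is a hyperbolic plane.

It follows that there is a vector $f$ with $f^2=0$ and $f\cdot D_1=1$. Both $f$ and
the nef classes lie in the closure of the positive cone that contains $D_1$, so
they pair non-negatively. Hence $\alpha\mapsto f\cdot D_\alpha$ is a state.
\end{proof}

\subsection{Factors of dimension three}

We begin with a statement about ternary lattices. The passage to $W^4$ in its
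proof is a version of Zarhin's four squares trick.

\begin{lemma}[Ternary lattices]\label{lemma:ternary}
Let $(W,b)$ be a positive definite quadratic space of dimension $3$ over $\QQ$,
and let $L\subset W$ be a lattice. Let $\Scal$ be the additive group of
self-adjoint endomorphisms of $W$ that preserve $L$. Then there is an additive map
$\psi:\Scal\to\ZZ$ such that $\psi(1)=1$ and $\psi(s)\geq0$ for every positive
semidefinite $s\in\Scal$.
\end{lemma}

\begin{proof}
Rescale $b$ so that $L$ is contained in its dual $L^*$. If $\Scal$ preserves a
lattice, then it preserves the dual lattice too. We also write $b$ for the
orthogonal sum form on $W^2$ and $W^4$, and we let $\Scal$ act diagonally. We shall
construct a unimodular $\Scal$-stable lattice $\Lambda\subset W^4=W\otimes\QQ^4$ by
giving its completions.

Let $p$ be odd. The sum of four squares is split over $\ZZ_p$, so
$\ZZ_p^4=U\oplus U'$ with $U$ and $U'$ totally isotropic and dual to each other. Put
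\[
\Lambda_p=(L_p\otimes U)\oplus(L_p^*\otimes U').
\]
This lattice is self-dual and $\Scal$-stable. It equals $L_p^4$ for almost all $p$.

Let $p=2$. Choose a lattice $M\supset L_2$ that is maximal among the integral
$\Scal$-stable lattices. If $M^*/M$ had exponent $2^a$ with $a\geq2$, then
$M+2^{a-1}M^*$ would be a larger one. Hence $2M^*\subset M$. Put
\[
M'=\{(x,y)\in M^*\times M^*\mid x-y\in M\},\qquad \Lambda_2=M'\oplus M' .
\]
The lattice $M'$ is generated by $M\times M$ and the diagonal copy of $M^*$, so it
is integral. It contains $M\times M$ with index $[M^*:M]$, so it is self-dual. It is
clearly $\Scal$-stable. This completes the construction of $\Lambda$.

A vector $w$ of a self-dual lattice is \emph{characteristic} if
$b(w,x)\equiv b(x,x)\pmod 2$ for all $x$. Such vectors form one class modulo $2$.
We claim that
\begin{equation}\label{eq:char}
b(sw,w)\equiv0\pmod 4
\quad\text{for all $s\in\Scal$ and all characteristic $w\in\Lambda$.}
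\end{equation}
The left side does not change modulo $4$ when $w$ changes by an element of
$2\Lambda_2$. So it suffices to check one characteristic vector of $\Lambda_2$.
We take $(c,c)$, where $c$ is characteristic in $M'$.

The isometry $\iota(x,y)=(-y,x)$ preserves $M'$, because $2M^*\subset M$. It commutes
with $\Scal$ and satisfies $\iota^2=-1$. Since $\iota c$ is characteristic too,
$(1-\iota)c=2n$ for some $n\in M'$, and therefore $c=(1+\iota)n$. It follows that
\[
b\big(s(c,c),(c,c)\big)=2\,b(sc,c)=4\,b(sn,n),
\]
which proves \eqref{eq:char}.

By Theorem \ref{thm:lattices}(c), $\Lambda$ is one of $\ZZ^{12}$, $E_8\oplus\ZZ^4$ and
$D_{12}^+$. In the first two cases there is $x\in\Lambda$ with $b(x,x)=1$, and we put
$\psi(s)=b(sx,x)$. In the standard model of $D_{12}^+$, the vector $w=(2,0,\dots,0)$ is
characteristic and $b(w,w)=4$. In this case we put $\psi(s)=b(sw,w)/4$, which is an
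integer by \eqref{eq:char}.
\end{proof}

A principally polarized factor of $A_\tau$ of dimension $3$ is given by an
idempotent $e\in\End_\ZZ(V_\ZZ)$ of rank $6$ that is self-adjoint for $E$ and
commutes with $J_\tau$.

\begin{proposition}[Three-dimensional factors do not move]\label{prop:three}
Let $e\in\End_\ZZ(V_\ZZ)$ be a self-adjoint idempotent of rank $6$. If $e$ commutes
with $J_\tau$ and $J_{\tau'}$ for some $\tau\neq\tau'$, then $K$ has a state.
\end{proposition}

\begin{proof}
Let $C\subset\End_K(V)=M_2(K)$ be the $\QQ$-algebra of $K$-linear maps that commute
with $e$. Then $C_\RR$ contains $J=J_\tau$ and $J_{\tau'}$.

We first determine $C$. The adjoint of $x\in M_2(K)$ for $E$ is
$\bar x=\mathrm{tr}(x)-x$, and $C$ is stable under this involution. Hence $C_\RR$ is
stable under $x\mapsto J^{-1}\bar xJ$, which is the adjoint for a positive definite
form. So $C$ is semisimple. Two commuting complex structures on a real plane agree up
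to sign, and the polarization fixes the sign. So $J_\tau$ and $J_{\tau'}$ do not
commute, and $C$ is not commutative.

The $K$-span of $C$ is a quotient of $C\otimes_\QQ K$. It is thus a non-commutative
semisimple subalgebra of $M_2(K)$, and so it is all of $M_2(K)$. Consequently the
centre $F$ of $C$ is a subfield of $K$, the algebra $C$ is simple, and
$C\otimes_FK\cong M_2(K)$. In other words, $C$ is a quaternion algebra over $F$.
The $C$-module $eV$ has dimension $6$ over $\QQ$, which is not a multiple of $4$.
So $C$ is not a division algebra, and $C\cong M_2(F)$.

Choose a nilpotent $N\neq0$ in $C$ and put $b(x,y)=E(x,Ny)$. This form is symmetric,
because $\bar N=-N$, and its radical is $\ker N$. Both $e$ and the elements of $K$ are
self-adjoint for $b$.

Write $V_\RR=\bigoplus_vV_v$, where $v$ runs over the real places of $F$. This
decomposition is orthogonal for $E$ and for $b$. The group
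$\SL_2(\RR)\subset C_v\cong M_2(\RR)$ preserves $E$ on $V_v$. One of $\pm N_v$ is a
limit of positive multiples of $\SL_2(\RR)$-conjugates of $J_v$. Hence $b$ is
semidefinite on each $V_v$. After multiplying $N$ by an element of $F$ with suitable
signs, we may assume that $b$ is positive semidefinite on $V$.

Thus $b$ is positive definite on $V/\ker N$. The image $L'$ of $V_\ZZ$ in this space is
a lattice, and it is stable under $\OO_K$ and $e$. The subspace $W=e(V/\ker N)$ has
dimension $3$, since the kernel of $N$ on any $M_2(F)$-module has half its dimension.
Apply Lemma \ref{lemma:ternary} to $L=eL'$. For $\alpha\in\OO_K$, the endomorphism
$(e\alpha)|_W$ belongs to $\Scal$, and it is positive semidefinite when $\alpha$ is a
square. So $\alpha\mapsto\psi\big((e\alpha)|_W\big)$ is a state.
\end{proof}

\subsection{The compact family}

\begin{proposition}[Fields without states give compact families]\label{prop:family}
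Suppose that some totally real field $K$ of degree $g\geq4$ has no state. Then $\A_g$
contains a compact subvariety of dimension $g-1$ that is disjoint from
$P_{1,g}\cup P_{2,g}\cup P_{3,g}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:small}, $j(X_K)$ misses $P_{1,g}$ and $P_{2,g}$. There are
countably many idempotents $e$, so $j^{-1}(P_{3,g})$ is countable by Proposition
\ref{prop:three}. A very general hyperplane section of the Baily--Borel
compactification of $X_K$ misses this countable set and the cusps. Its image under $j$
is the required subvariety.
\end{proof}

\begin{remark}
These subvarieties lie in $j(X_K)$, so they are not Hodge-generic in $\A_g$. This is
why they give no information on $\mdc_{\vg}$.
\end{remark}

\section{Fields without states}\label{sec:fields}

We now exhibit fields without states in degrees $6$, $8$, $9$ and $10$. All the
computations can be checked by hand.

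\subsection{Degrees six and ten}

The next lemma is known (see \cite{Yatsyna,KY}, and \cite{BM} for root lattices in
cyclotomic fields). We include the short proof.

\begin{lemma}[Real cyclotomic fields]\label{lemma:cyclotomic}
Let $\zeta$ be a primitive $n$-th root of unity, where $n=21$ or $33$. Then the field
$\QQ(\zeta+\zeta^{-1})$, of degree $6$ or $10$, has no state.
\end{lemma}

\begin{proof}
A state $\varphi$ defines an even positive definite form $\varphi(x\bar y+\bar xy)$ on
$\ZZ[\zeta]$. The powers of $\zeta$ have norm $2$, so this is a root lattice, of rank
$r=12$ or $20$. Multiplication by $\zeta$ is an isometry with irreducible
characteristic polynomial. Hence it permutes the irreducible components transitively.

Let $m$ be the number of components. Then $m$ divides $n$, and the set of eigenvalues
of $\zeta$ is stable under multiplication by $m$-th roots of unity. Suppose that a
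prime $p$ divides $m$. As $n$ is squarefree, the product of $\zeta$ with a suitable
$p$-th root of unity has order $n/p$, and so it is not an eigenvalue. Therefore $m=1$,
and the lattice is $A_r$ or $D_r$.

An isometry of $D_r$ of odd order is a signed permutation with a nonzero fixed vector.
An isometry of $A_r$ of odd order is a permutation of $r+1$ letters. Its characteristic
polynomial is irreducible only if it is a single cycle of prime length. Since $n$ is
composite, both cases are impossible.
\end{proof}

\subsection{The ideal of a state}

To a state $\nu$ of $K$ we attach the integral ideal $\fa=\nu\fd_K$. If $F$ is a
subfield of $K$, then $\nu_0=\Tr_{K/F}\nu$ is a state of $F$. Let $\fa_0$ be its ideal,
and let $m=[K:F]$. The inequality between arithmetic and geometric means, applied to
all the conjugates of $\nu$ or to those above each real place of $F$, gives
\begin{equation}\label{eq:amgm}
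\Nm(\fa)\leq\frac{d_K}{g^g},
\qquad\qquad
\Nm(\fa)\leq\frac{d_K}{d_F^m}\cdot\frac{\Nm(\fa_0)^m}{m^g}.
\end{equation}

\subsection{Degree eight}

Let $F=\QQ(\sqrt2)$, which has narrow class number one. Let $\fp=(7+2\sqrt2)$, so that
$\OO_F/\fp=\FF_{41}$ and $\sqrt2\equiv17$. The units $-1$ and $1+\sqrt2\equiv18$
generate the subgroup
\[
H=\{\pm1,\pm4,\pm10,\pm16,\pm18\}
\]
of index $4$ in $\FF_{41}^\times$. So the ray class field $K$ of $F$ modulo $\fp$ is
totally real and cyclic of degree $4$ over $F$. It is totally ramified at $\fp$, and
$d_K=8^4\cdot41^3$.

\begin{lemma}[An octic field]\label{lemma:eight}
This field $K$ has no state.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is a state, with ideal $\fa$. Let $\sigma$ generate
$\mathrm{Gal}(K/F)$. The element $\nu_1=(2+\sqrt2)/4$ is a state of $F$, and it
generates $\fd_F^{-1}$.

\emph{Step 1: we may assume that $\fa=\OO_K$.}
By \eqref{eq:amgm}, $\Nm(\fa)\leq16$. The primes of $F$ of norm at most $16$ are
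generated by $\sqrt2$, $3+\sqrt2$, $3-\sqrt2$ and $3$. Their residues $17$, $20$, $27$
and $3$ are not in $H$, and $17$ is not a square. So none of these primes splits
completely in $K$, and $\fq=(\sqrt2)$ is inert. Hence $\fa=\OO_K$ or
$\fa=\sqrt2\,\OO_K$.

In the second case, $\Tr_{K/F}\nu$ is a totally positive element of $\frac12\OO_F$ of
trace $1$, so it equals $\frac12$. Then $2\nu\nu_1$ is a state with ideal $\OO_K$.

\emph{Step 2: the totally positive units of $K$ are squares.}
It is enough to show that the narrow class number of $K$ is odd. Otherwise the narrow
Hilbert $2$-class field of $K$ is a Galois $2$-extension of $F$ of degree greater than
$4$. An inertia group at $\fp$ has order $4$, so it lies in a normal subgroup of index
$2$. This gives a quadratic extension of $F$ that is unramified at all finite primes,
and there is none.

\emph{Step 3: the element $u=\nu/\nu_1$ is not a square modulo $2$.}
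The element $u$ is totally positive. It has valuation $-3$ above $\fp$ and valuation
$0$ elsewhere. By Step 2, $\sigma u/u$ is the square of a unit. So $K'=K(\sqrt u)$ is
Galois of degree $8$ over $F$. It is totally and tamely ramified at $\fp$, and hence
cyclic. It is also totally real, and unramified outside $\fp$ and $\fq$.

As $-1$ is not an eighth power in $\FF_{41}$, it is not a local norm from $K'$ at
$\fp$. By Artin reciprocity, it is not a local norm at $\fq$ either.

Suppose that $u\equiv s^2\pmod 2$ in $K_\fq$. Then $(s+\sqrt u)/\sqrt2$ is integral,
with discriminant $2u$. So the conductor of $K_\fq(\sqrt u)/K_\fq$ divides $2$, and all
elements of $1+2\OO_{K_\fq}$ are norms. Since $K_\fq/F_\fq$ is unramified, its norm maps
$1+2\OO_{K_\fq}$ onto $1+2\OO_{F_\fq}$, which contains $-1$. This is a contradiction.

\emph{Step 4: the trace of $\nu$ is even.}
We have $\OO_K/2\cong\FF_{16}[t]/(t^2)$, where $t=\sqrt2$. So
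$u\equiv s^2(1+ct)\pmod2$ for some $s\in\OO_K$ and $c\in\FF_{16}$, and $c$ depends only
on the square class of $u$. That class is fixed by $\sigma$, so $c\in\FF_2$. By Step 3,
$c=1$. Therefore
\[
\Tr_{K/F}u\equiv(1+\sqrt2)\,(\Tr_{K/F}s)^2\pmod{2\OO_F},
\]
and the right side is congruent to $0$ or to $1+\sqrt2$. Since
$\Tr_{F/\QQ}\big(\nu_1(1+\sqrt2)\big)=2$, the integer
$\Tr\nu=\Tr_{F/\QQ}(\nu_1\Tr_{K/F}u)$ is even. So it is not $1$.
\end{proof}

\subsection{Degree nine}

Here we need a refinement of the inequality of the means that takes the discriminant
into account. It is of the type used by Schur and Siegel \cite{Siegel45}.

\begin{lemma}[Three positive numbers]\label{lemma:schur}
Let $x_1,x_2,x_3\geq0$ have sum $3$. Put $p=x_1x_2x_3$ and
$\Delta=\prod_{i<k}(x_i-x_k)^2$. Then
\[
\Delta p^3\leq 2^{10}\,3^6\,5^{-10}<0.077 .
\]
\end{lemma}

\begin{proof}
The numbers $x_i-1$ are the roots of $y^3-3qy+(1-3q-p)$ for some real $q$, and
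$\Delta=108q^3-27(1-3q-p)^2$. At a maximum of $\Delta p^3$ the $x_i$ are distinct and
positive, so $(p,q)$ are local coordinates there. The equation
$\partial\Delta/\partial q=0$ gives
\[
p=(1-q)(1-2q),\qquad \Delta=108\,q^3(1-q),
\]
and so $0<q<\frac12$. On this interval the function $108\,q^3(1-q)^4(1-2q)^3$ is
log-concave, and its critical point is $q=\frac15$.
\end{proof}

Let $F=\QQ(\theta)$, where $\theta^3-4\theta+1=0$. Then $d_F=229$ and
$\OO_F=\ZZ[\theta]$. One conjugate of $\theta$ is less than $-2$, and the other two lie
in $(-2,2)$. The elements $\theta$ and $\theta\pm2$ are units. Let
$\fp=(37,\theta-8)$, which is a prime of norm $37$.

Factoring $x^3-4x+1$ modulo the primes up to $31$ shows that $F$ has exactly eight prime
ideals of norm at most $35$. The table gives a generator of each, with its residue
modulo $\fp$.
\[
\begin{array}{c|c|c||c|c|c}
\text{norm}&\text{generator}&\text{residue}&
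\text{norm}&\text{generator}&\text{residue}\\ \hline
2&\theta-1&7&23&2\theta+1&17\\
4&\theta^2+\theta-1&-3&27&3&3\\
7&\theta^2-2&-12&29&2\theta+3&-18\\
13&2\theta-3&13&31&2\theta^2+2\theta-3&-7
\end{array}
\]
The Minkowski bound is less than $4$, so $F$ has class number one. The cubes in
$\FF_{37}^\times$ are $\pm1,\pm6,\pm8,\pm10,\pm11,\pm14$. None of the residues in the
table is a cube.

Modulo the prime of norm $13$, the unit $\theta\equiv8$ is a cube and $\theta-2\equiv6$
is not. Modulo the prime of norm $7$, the unit $\theta\equiv4$ is not a cube. So $\theta$
and $\theta-2$ are independent modulo cubes, and they generate
$\OO_F^\times/(\OO_F^\times)^3\cong(\ZZ/3)^2$. Their residues modulo $\fp$ are the cubes
$8$ and $6$.

Hence a cubic character modulo $\fp$ is trivial on units. It defines a totally real
cyclic cubic extension $K/F$ of conductor $\fp$, with $d_K=229^3\cdot37^2$. All eight
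primes in the table are inert in $K$.

\begin{lemma}[A nonic field]\label{lemma:nine}
This field $K$ has no state.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is a state. The first inequality of \eqref{eq:amgm}, applied to $F$,
gives $\Nm(\fa_0)\leq8$. The second then gives
$\Nm(\fa)\leq37^2\cdot8^3/3^9<36$. So either $\fa=\OO_K$, or $\fa=(\theta-1)\OO_K$ and
$\Nm(\fa)=8$.

Suppose that $\fa=\OO_K$. Since $4-\theta^2$ is a unit, the quadratic form
\[
\Tr\big(\nu\,(2x^2+2\theta xy+2y^2)\big)
\]
makes $\OO_K^2$ an even unimodular lattice. Six real places of $K$ have $|\theta|<2$, and
each of them contributes a positive definite plane. The other three contribute
hyperbolic planes. So the signature is $15-3=12$. But the signature of an even unimodular
lattice is divisible by $8$.

Suppose that $\fa=(\theta-1)\OO_K$. Put $x=3\nu/\nu_0$, and let $x_1,x_2,x_3$ be its
conjugates over $F$. They are totally positive and have sum $3$. Define $p,\Delta\in F$
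as in Lemma \ref{lemma:schur}. Then
\[
\Nm_{F/\QQ}(p)=\frac{3^9\,\Nm(\fa)}{37^2\,\Nm(\fa_0)^3}
\geq\frac{3^9}{37^2\cdot64}>0.224 .
\]
The ideal $(\nu)=\fa\,\fd_K^{-1}$ is invariant under $\mathrm{Gal}(K/F)$, so the ratios
$x_i/x_k$ are units. Hence
\[
\frac{\Delta}{p^2}=\prod_{i<k}\Big(\frac{x_i}{x_k}+\frac{x_k}{x_i}-2\Big)
\]
is an algebraic integer. It is not zero, because $\nu$ has valuation $-2$ above $\fp$ and
so does not lie in $F$. Therefore
\[
\Nm_{F/\QQ}(\Delta p^3)\geq\Nm_{F/\QQ}(p)^5>0.224^5>0.00056 .
\]
On the other hand, Lemma \ref{lemma:schur} applied at the three real places of $F$ gives
$\Nm_{F/\QQ}(\Delta p^3)<0.077^3<0.00046$. This is a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mthm:avoid}]
By Lemmas \ref{lemma:cyclotomic}, \ref{lemma:eight} and \ref{lemma:nine}, there is a
totally real field without states whose degree divides $g$. Choose a totally real field
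$K$ of degree $g$ that contains it. A state of $K$ would restrict to a state of the
subfield, so $K$ has none. Now apply Proposition \ref{prop:family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:main}]
For $g=2,3,4,5,7$, Theorem \ref{mthm:meet} excludes the value $g-1$ in
\eqref{eq:bounds}. For $g=6$, the complement of $\A_6^{\ind}$ is
$P_{1,6}\cup P_{2,6}\cup P_{3,6}$, so Theorem \ref{mthm:avoid} shows that the value $g-1$
is attained.
\end{proof}

\appendix

\section{Results used in the proofs}\label{sec:quoted}

\subsection{The moduli space $\A_g$}

\begin{theorem}[{\cite[Theorem B]{GMST}}]\label{thm:GMST}
For $1\leq g\leq15$, we have $\mdc(\A_g)=g-1$.
\end{theorem}

\begin{theorem}[van der Geer \cite{vdG}; see also \cite{HT}]\label{thm:taut}
In $H^*(\A_g)$ we have $c(\EE)c(\EE^*)=1$ and $\lambda_g=0$. In particular,
$\lambda_{g-1}^2=0$ for $g\geq2$. The squarefree monomials in
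$\lambda_1,\dots,\lambda_{g-1}$ form a basis of the subring generated by the $\lambda_i$.
\end{theorem}

Ta\"ibi computed the intersection cohomology $IH^*(\A_g^*)$ for $g\leq7$ in the appendix
to \cite{HT}. For $g\leq5$ it consists of tautological classes, and for $g=7$ the other
classes have degree greater than $12$. We need only the following consequence.

\begin{theorem}[Ta\"ibi]\label{thm:taibi}
If $g\leq5$ or $g=7$, then the image of $IH^{2g-2}(\A_g^*)$ in $H^{2g-2}(\A_g)$ consists
of polynomials in the $\lambda_i$.
\end{theorem}

\subsection{Hodge theory}

\begin{theorem}[Ax--Schanuel, {\cite[Theorem 1.1]{MPT}}]\label{thm:AS}
Let $\pi:D\to S$ be the uniformization of a connected Shimura variety. Let
$\Sigma\subset\check D$ and $Z\subset S$ be irreducible algebraic subvarieties, and let
$U$ be an irreducible component of $\Sigma\cap\pi^{-1}(Z)$. If
$\dim U>\dim\Sigma+\dim Z-\dim S$, then $\pi(U)$ lies in a proper weakly special
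subvariety of $S$.
\end{theorem}

A weakly special subvariety through a Hodge-generic point of $S$ comes from a factor of
a product decomposition of $G^{\mathrm{ad}}$ over $\QQ$ (see \cite{Moonen}). If
$G^{\mathrm{ad}}$ is $\QQ$-simple, it is therefore a point or all of $S$.

\begin{theorem}[Tankeev \cite{Tankeev}, Ribet \cite{Ribet}, Moonen--Zarhin \cite{MZ}]
\label{thm:hodgegroup}
Let $A$ be a simple polarized complex abelian variety whose dimension is prime or equal
to $4$. Then the Hodge group of $A$ has the same derived group as the connected
centralizer of $\End^0(A)$ in $\mathrm{Sp}(H_1(A,\QQ))$, unless $A$ is a fourfold of
Mumford type. In that case the associated Hermitian symmetric domain has dimension $1$.
\end{theorem}

\subsection{Lattices}

\begin{theorem}\label{thm:lattices}
The following statements hold.
\begin{itemize}
\item[(a)] An even lattice of signature $(1,\rho-1)$ with $\rho\leq4$ embeds in the even
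unimodular lattice of signature $(1,9)$ \textup{(\cite[Theorem 1.12.4]{Nikulin})}.
\item[(b)] An even positive definite lattice of rank $9$ and determinant $2$ is isometric
to $A_1\oplus E_8$ \textup{(\cite[Chapter 15]{CS})}.
\item[(c)] A positive definite unimodular lattice of rank $12$ is isometric to
$\ZZ^{12}$, $E_8\oplus\ZZ^4$ or $D_{12}^+$ \textup{(Kneser; see \cite[Chapter 16]{CS})}.
\end{itemize}
\end{theorem}

\section{Table of notation}

{\small
\begin{tabular}{ll}
$\A_g^*$ & Satake compactification of $\A_g$\\
$P_{k,g}$ & image of $\A_k\times\A_{g-k}$ in $\A_g$\\
$\A_g^{\ind}$ & complement of all the $P_{k,g}$\\
$\mdc$ & maximal dimension of a compact subvariety\\
$\mdc_{\vg}$ & the same, through a very general point\\
$\EE$, $\lambda_i$ & Hodge bundle and its Chern classes\\
$r(D)$ & maximal dimension of $(T_xD)v$ for $v\in\EE_x$\\
$\fd_K$, $d_K$ & different and discriminant of $K$\\
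$X_K$ & Hilbert modular variety of $K$\\
$\nu$, $\fa$ & a state and its ideal $\nu\fd_K$
\end{tabular}
}

\begin{thebibliography}{99}

\bibitem{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, \emph{The Betti map associated to a
section of an abelian scheme} (with an appendix by Z. Gao), Invent. Math. \textbf{222} (2020).

\bibitem{BM} E. Bayer-Fluckiger and J. Martinet, \emph{Formes quadratiques li\'ees aux
alg\`ebres semi-simples}, J. Reine Angew. Math. \textbf{451} (1994).

\bibitem{COP} S. Canning, D. Oprea and R. Pandharipande, \emph{Tautological and
non-tautological cycles on the moduli space of abelian varieties}, arXiv preprint (2024).

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups},
3rd ed., Springer, 1999.

\bibitem{Diaz} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\M_g$},
Duke Math. J. \textbf{51} (1984).

\bibitem{vdG} G. van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in:
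Moduli of curves and abelian varieties, Vieweg, 1999; arXiv:alg-geom/9605011.

\bibitem{GL} F. Greer and C. Lian, \emph{$d$-elliptic loci and the Torelli map},
arXiv preprint (2024).

\bibitem{GMST} S. Grushevsky, G. Mondello, R. Salvati Manni and J. Tsimerman, \emph{Compact
subvarieties of the moduli space of complex abelian varieties}, arXiv:2404.06009.

\bibitem{HT} K. Hulek and O. Tommasi, \emph{The topology of $\A_g$ and its compactifications}
(with an appendix by O. Ta\"ibi), in: Geometry of moduli, Abel Symp. \textbf{14}, Springer, 2018.

\bibitem{IL} A. Iribar L\'opez, \emph{Noether--Lefschetz cycles on the moduli space of abelian
varieties}, arXiv preprint (2024).

\bibitem{KY} V. Kala and P. Yatsyna, \emph{Lifting problem for universal quadratic forms},
Adv. Math. \textbf{377} (2021).

\bibitem{KS} S. Keel and L. Sadun, \emph{Oort's conjecture for $A_g\otimes\CC$},
J. Amer. Math. Soc. \textbf{16} (2003).

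\bibitem{MPT} N. Mok, J. Pila and J. Tsimerman, \emph{Ax--Schanuel for Shimura varieties},
Ann. of Math. \textbf{189} (2019).

\bibitem{Moonen} B. Moonen, \emph{Linearity properties of Shimura varieties, I},
J. Algebraic Geom. \textbf{7} (1998).

\bibitem{MZ} B. Moonen and Yu. Zarhin, \emph{Hodge classes and Tate classes on simple abelian
fourfolds}, Duke Math. J. \textbf{77} (1995).

\bibitem{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem{Ribet} K. Ribet, \emph{Hodge classes on certain types of abelian varieties},
Amer. J. Math. \textbf{105} (1983).

\bibitem{Siegel45} C. L. Siegel, \emph{The trace of totally positive and real algebraic
integers}, Ann. of Math. \textbf{46} (1945).

\bibitem{Siegel69} C. L. Siegel, \emph{Berechnung von Zetafunktionen an ganzzahligen Stellen},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1969).

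\bibitem{Tankeev} S. G. Tankeev, \emph{Cycles on simple abelian varieties of prime dimension},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982).

\bibitem{Yatsyna} P. Yatsyna, \emph{A lower bound for the rank of a universal quadratic form
with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019).

\end{thebibliography}

\end{document}
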